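\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\QCoh}{QCoh}
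\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Derived Looijenga line bundles via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\TMF$-valued invariants of $3$- and $4$-manifolds of Gukov, Krushkal, Meier and Pei rest on one theorem: integral symmetric bilinear forms determine derived line bundles on powers of the universal oriented elliptic curve, additively and naturally. We give a short proof that uses no equivariant homotopy theory. The obstruction to the derived theorem of the cube is a residue. It lies in the torsion-free group $\pi_{-4}\TMF$ and changes sign when two variables are exchanged, so it vanishes. The same method gives the duality theorem for the associated $\TMF$-modules and the conjectured refinement to Picard groupoids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

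\section{Introduction}

A symmetric bilinear form on a lattice determines a line bundle on a power of an elliptic curve, the Looijenga line bundle, whose sections are theta functions. Gukov, Krushkal, Meier and Pei \cite{GKMP} lift these bundles to spectral algebraic geometry. Taking global sections gives modules over the ring spectrum $\TMF$ of topological modular forms, and applying this to intersection forms gives invariants of $3$- and $4$-manifolds. The purpose of this paper is to give a simple and complete proof of the theorem on which that construction depends.

\subsection{Invariants for bilinear forms}
Let $\E\to\M$ be the universal oriented elliptic curve, with zero section $e$, and put $\LL=\OO(e)[-2]$. For a lattice $\Lambda$, let $\Bil(\Lambda)$ be the group of integral symmetric bilinear forms on $\Lambda$, and let $\Pic^{\mathrm{top}}(\Lambda)$ be the group of derived line bundles on $\E\otimes\Lambda$ up to equivalence. The main theorem is \cite[Theorem 4.5]{GKMP}.

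\begin{thmletter}\label{thmA}
There is a unique natural homomorphism
\[\Bil(\Lambda)\to\Pic^{\mathrm{top}}(\Lambda),\qquad b\mapsto\LL_b,\]
sending the form $(1)$ on $\Z$ to $\LL$.
\end{thmletter}

We do not assume any statement of \cite{GKMP}. The proof of Theorem \ref{thmA} takes up Section \ref{sec:looijenga}. The later sections deduce the other results needed for Constructions A and B of that paper.

Put $L^b=\Gamma(\LL_b)$ and $L_b=(L^{-b})^\vee$. To make these modules functorial in $b$, the equivalences $f^*\LL_b\simeq\LL_{f^*b}$ have to be chosen compatibly. That this is possible is \cite[Conjecture 4.6]{GKMP}.

\begin{thmletter}\label{thmB}
Let $\mathcal{P}ic^{\mathrm{top}}(\Lambda)$ be the Picard groupoid of derived line bundles on $\E\otimes\Lambda$ and homotopy classes of equivalences. The homomorphism of Theorem \ref{thmA} lifts to a natural symmetric monoidal functor $\Bil(\Lambda)\to\mathcal{P}ic^{\mathrm{top}}(\Lambda)$. The lift is unique up to isomorphism.
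\end{thmletter}

We also reprove the two duality theorems of \cite[Section 6.1]{GKMP}.

\begin{thmletter}\label{thmC}
Let $f\colon F\to G$ be a homomorphism of lattices. For quasi-coherent $\F$ on $\E\otimes F$ there is a natural equivalence
\[(f_*\F)^\vee\simeq f_*(\F^\vee)[\rk G-\rk F].\]
For a form $b$ on a lattice of rank $d$ there is an equivalence $L^b\simeq L_b[d]$. It is canonical up to sign, and it is natural for isomorphisms of forms once the lattices are oriented.
\end{thmletter}

\subsection{The residue argument}
Theorem \ref{thmA} reduces to the theorem of the cube for $\LL$, which says that a certain derived line bundle $\K$ on $\E^3$ is trivial. Classically, $\pi_0\K$ is trivial. We allow a simple pole along the zero section of the last factor. The pushforward to $\E^2$ is then a line bundle, and by induction on the number of factors it has a generator. This generator trivializes $\K$ as soon as its residue vanishes. The residue has the form $c\,\zeta_1\zeta_2$, where $c\in\pi_{-4}\TMF$ and the $\zeta_i$ have degree one. Symmetry in the first two factors gives $c=-c$, so $c=0$.

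Besides classical geometry and the definition of an orientation, the argument uses the Picard group of $\TMF$ and a few entries from the tables of $\pi_*\TMF$. These published computations concern $\M$ alone, and are of the kind already used in \cite{GKMP}. They are listed in Section \ref{sec:tables}.

\subsection{Earlier work}
The reduction of Theorem \ref{thmA} to three relations is outlined in \cite[Section 4.2]{GKMP}; algebraically it is Whitehead's description of the universal quadratic functor \cite{Whi}. The derived theorem of the cube is deferred there to forthcoming work of Meier using equivariant elliptic cohomology. We have not seen that work. Li and Sun \cite{LS} take Theorem \ref{thmA} and several compatibilities as hypotheses.

The closest argument known to us is the equivariant sigma orientation of Lin and Yamashita \cite{LY}; the theorem of the cube is a Thom isomorphism of this kind for a rank three torus. Their approach relies on equivariant elliptic cohomology for nonabelian groups, and on results of Gepner and Meier relating it to Hilbert schemes and projective spaces. It has a wider scope than ours, which treats only tori. In exchange, we need neither equivariant spectra nor any derived stack other than the powers of $\E$.

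Several ingredients are borrowed. Lemma \ref{lem:split} is due to Gepner and Meier \cite[Theorem 10.1]{GM}, and we follow their use of $\OO(e)$, with a boundary map in place of the transfer. Pushing forward along one factor is modeled on the classical seesaw argument \cite{Mum}. Divisor sequences are combined with the vanishing of $\pi_{-1}\TMF$ and $\pi_{-2}\TMF$, for a different purpose, in \cite{LS}. The algebra in Section \ref{sec:functoriality} is that of cubical structures \cite{Bre,AHS}. The new step is Proposition \ref{prop:rigid}.

\subsection{Guide to the paper}
Section \ref{sec:background} states the results that we quote. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:looijenga}, \ref{sec:functoriality} and \ref{sec:duality}. Section \ref{sec:manifolds} recovers the manifold invariants.

\section{Background on topological modular forms}\label{sec:background}

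\subsection{The universal oriented elliptic curve}
We write $\M$ for the moduli stack of oriented elliptic curves and $p\colon\E\to\M$ for the universal curve; see \cite[Section 7]{Lur} and \cite[Section 4.1]{Mei}. It is an abelian group object, so $\E\otimes\Lambda$ is a functor of the lattice $\Lambda$. We put $\E^n=\E\otimes\Z^n$ and denote its zero section by $0\colon\M\to\E^n$.

The symbol $\OO$ always denotes the structure sheaf of $E_\infty$-rings, and $\TMF=\Gamma(\M,\OO)$. On each $\E^n$, the sheaf $\pi_0\OO$ is the classical structure sheaf, $\pi_{2i}\OO$ is the pullback of $\omega^{\otimes i}$, and the odd homotopy sheaves vanish. A \emph{derived line bundle} is an $\OO$-module that is \'etale locally equivalent to $\OO$. On derived line bundles, $\pi_0$ commutes with pullback and tensor product. For a class $a\in\pi_m\Gamma(\F)$, we write $\bar a\in H^0(\pi_m\F)$ for its image under the edge homomorphism.

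Locally on the target, pushforward along a map $\E\otimes F\to\E\otimes G$ is a finite limit over an affine open cover. It therefore preserves colimits and satisfies base change and the projection formula. Duals and internal Homs are formed in $\QCoh$.

The derived line bundle $\OO(-e)$ is defined by the cofiber sequence
\begin{equation}\label{eq:ideal}
\OO(-e)\to\OO\to e_*\OO,
\end{equation}
and $\OO(e)$ is its dual. The module $e^*\OO(-e)$ is the dualizing line of the formal group of $\E$. By the definition of an orientation \cite[Sections 4.2, 4.3 and 7.2]{Lur}, the Bott map from it to $\OO[-2]$ is an equivalence. Thus
\begin{equation}\label{eq:bott}
e^*\OO(e)\simeq\OO[2],\qquad e^*\LL\simeq\OO.
\end{equation}

\subsection{Homotopy groups and invertible modules}\label{sec:tables}
The ring of integral weakly holomorphic modular forms is $H^0(\M,\pi_*\OO)$. Its weight zero part is $\Z[j]$, and its homogeneous units are the forms $\pm\Delta^k$, in degree $24k$. We quote the following facts.
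\begin{enumerate}
\item[(T1)] The edge homomorphism $\pi_0\TMF\to\Z[j]$ is an isomorphism. The groups $\pi_{-1}\TMF$, $\pi_{-2}\TMF$ and $\pi_{-3}\TMF$ vanish, and $\pi_{-4}\TMF$ is torsion-free.
\item[(T2)] The group $\pi_{24k-2}\TMF$ is killed by $2$, and is zero if $4\mid k$.
\item[(T3)] The form $m\Delta^k$ is in the image of the edge homomorphism if and only if $24\mid mk$.
\item[(T4)] The functor $\Gamma\colon\QCoh(\M)\to\mathrm{Mod}_{\TMF}$ is a symmetric monoidal equivalence \cite{MM}, and every invertible $\TMF$-module is a shift of $\TMF$ \cite[Theorem A]{MS}.
\end{enumerate}
Facts (T1)--(T3) are read off from $\pi_*\mathrm{tmf}$ after inverting $\Delta^{24}$; see \cite{Bau}, \cite[Chapters 9 and 13]{BR} and, for (T3), \cite[Proposition 4.6]{Hop}. For comparison with the tables, $\pi_{24k-2}\TMF$ is $\Z/2$ in the degrees $22$, $46$, $70$, $118$, $142$ modulo $192$, and is zero in the degrees $94$, $166$, $190$.

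\section{Looijenga line bundles}\label{sec:looijenga}

In this section we prove Theorem \ref{thmA}. We first define the residue, then use it to show that certain derived line bundles are trivial, and finally pass to bilinear forms.

\subsection{Residues}
Let $S=\E^{n-1}$, and let $q\colon\E^n=S\times_\M\E\to S$ be the projection, with zero section again called $e$. Let $\K$ be a derived line bundle on $\E^n$. Tensor \eqref{eq:ideal} with $\K(e)$, apply $q_*$ and use \eqref{eq:bott}. The result is a cofiber sequence
\begin{equation}\label{eq:residue}
q_*\K\longrightarrow q_*\K(e)\xrightarrow{\ \rho\ }e^*\K[2].
\end{equation}
We call $\rho$ the \emph{residue}.

\begin{lemma}\label{lem:residue}
Suppose that $\pi_0\K$ is free on a global section $\kappa$, and put $\A=q_*\K(e)$.
\begin{enumerate}
\item We have $\pi_*\A=\pi_*\OO\cdot\kappa$, free on $\kappa$. In particular, $\A$ is a derived line bundle.
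\item Let $a\in\pi_m\Gamma(\A)$ satisfy $\bar a=g\kappa$ and $\rho(a)=0$. Then $a$ lifts to a class $\tilde a\in\pi_m\Gamma(\K)$ with edge image $q^*g\cdot\kappa$. If $a\colon\OO[m]\to\A$ is an equivalence, then so is $\tilde a\colon\OO[m]\to\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, the classical sheaf $\pi_0\OO(e)$ has direct image free on the section $1$ and has no higher direct images. So the spectral sequence $R^sq_*\pi_t\K(e)\Rightarrow\pi_{t-s}\A$ is concentrated in $s=0$, and (1) follows. In (2), the lift exists by \eqref{eq:residue}. Its edge image is as stated because $\pi_m\K\to\pi_m\K(e)$ is injective. If $a$ is an equivalence, then $g$ is invertible, so $\tilde a$ is an isomorphism on homotopy sheaves.
\end{proof}

\begin{lemma}\label{lem:split}
We have $q_*\OO(e)\simeq\OO$ and $q_*\OO\simeq\OO\oplus\OO[1]$. The projection $t\colon q_*\OO\to\OO[1]$ restricts to an equivalence $q_*\OO(-e)\simeq\OO[1]$.
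\end{lemma}

\begin{proof}
By Lemma \ref{lem:residue}(1), the composite $\OO\to q_*\OO\to q_*\OO(e)$ is an equivalence. Hence \eqref{eq:residue} splits for $\K=\OO$: the unit and the boundary map $\OO[1]\to q_*\OO$ give the decomposition. By \eqref{eq:ideal}, $q_*\OO(-e)$ is the fiber of a retraction of the unit, so it maps by an equivalence to the cofiber $\OO[1]$ of the unit.
\end{proof}

Let $\zeta\in\pi_1\Gamma(\E,\OO)$ be the class of the boundary map, and let $\zeta_i$ be its pullback from the $i$th factor of $\E^n$. Applying Lemma \ref{lem:split} repeatedly gives
\begin{equation}\label{eq:functions}
\pi_*\Gamma(\E^n,\OO)=\bigoplus_{i_1<\dots<i_r}\pi_*\TMF\cdot\zeta_{i_1}\cdots\zeta_{i_r}.
\end{equation}
From (T1) we obtain
\begin{equation}\label{eq:low}
\begin{aligned}
\pi_0\Gamma(\E^n,\OO)&=\Z[j]=H^0(\E^n,\pi_0\OO)\qquad(n\le3),\\
\pi_{-2}\Gamma(\E,\OO)&=0,\\
\pi_{-2}\Gamma(\E^2,\OO)&=\pi_{-4}\TMF\cdot\zeta_1\zeta_2.
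\end{aligned}
\end{equation}

\subsection{The theorem of the cube}
Let $\tau$ exchange the first two factors of $\E^2$ or $\E^3$.

\begin{prop}\label{prop:rigid}
Let $1\le n\le3$, and let $\K$ be a derived line bundle on $\E^n$ such that $\pi_0\K$ and $0^*\K$ are trivial. If $n=3$, assume also that $\tau^*\K\simeq\K$. Then $\K$ is trivial.
\end{prop}

\begin{proof}
Choose a generator $\kappa$ of $\pi_0\K$; it is unique up to sign, since $\Z[j]^\times=\{\pm1\}$. Put $\A=q_*\K(e)$. It suffices to find an equivalence $a\colon\OO[m]\to\A$ with $\rho(a)=0$. Indeed, Lemma \ref{lem:residue} then gives $\K\simeq\OO[m]$, and restriction to the zero section shows that $\OO[m]\simeq\OO$.

\emph{The case $n=1$.} By (T4) there is an equivalence $a\colon\OO[m]\to\A$. Then $\bar a=g\kappa$ for an invertible modular form $g$, so $g=\pm\Delta^k$ and $m=24k$. Since $e^*\K$ is trivial, $\rho(a)$ lies in $\pi_{24k-2}\TMF$. By (T2) we have $\rho(2a)=0$, so $2a$ lifts to $\pi_{24k}\Gamma(\K)$. Restricting the lift along $e$ gives a class in $\pi_{24k}\TMF$ with edge image $\pm2\Delta^k$. Now (T3) shows that $12\mid k$, and (T2) gives $\rho(a)=0$.

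\emph{The cases $n=2,3$.} We first show that $e^*\K$ and $\A$ are trivial on $S=\E^{n-1}$. Both have trivial $\pi_0$, and $0^*e^*\K$ is trivial by hypothesis. The restriction of $\K$ to $0\times\E$ is trivial by the case $n=1$, so base change gives $0^*\A\simeq p_*\OO(e)\simeq\OO$. The proposition for $n-1\le2$ therefore applies to both bundles.

By the first line of \eqref{eq:low}, there are unique classes $a\in\pi_0\Gamma(\A)$ and $a'\in\pi_0\Gamma(e^*\K)$ with edge images $\kappa$ and $e^*\kappa$. Both are trivializations, so we can write
\[\rho(a)=r(\K)\,a',\qquad r(\K)\in\pi_{-2}\Gamma(S,\OO).\]
For $n=2$ this group vanishes, and we are done.

Let $n=3$. Replacing $\kappa$ by $-\kappa$ negates both $a$ and $a'$. Hence $r(\K)$ depends only on the equivalence class of $\K$. The sequence \eqref{eq:residue} commutes with base change along $\tau\colon S\to S$, so
\[\tau^*r(\K)=r(\tau^*\K)=r(\K).\]
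On the other hand, $r(\K)=c\,\zeta_1\zeta_2$ with $c\in\pi_{-4}\TMF$, and $\tau^*(\zeta_1\zeta_2)=\zeta_2\zeta_1=-\zeta_1\zeta_2$. Thus $2c=0$, and $c=0$ by (T1).
\end{proof}

For $\lambda\in\Lambda^\vee$, let $\lambda^*\LL$ be the pullback of $\LL$ along the induced map $\E\otimes\Lambda\to\E$. Let $x,y,z$ be the coordinates on $\Z^3$.

\begin{cor}\label{cor:cube}
On $\E^3$ there is an equivalence
\[(x+y+z)^*\LL\otimes x^*\LL\otimes y^*\LL\otimes z^*\LL\simeq(x+y)^*\LL\otimes(x+z)^*\LL\otimes(y+z)^*\LL.\]
\end{cor}

\begin{proof}
Let $\K$ be the quotient of the two sides. It is symmetric in $x$ and $y$, and $0^*\K$ is trivial by \eqref{eq:bott}. The classical theorem of the cube \cite[Chapter I, Section 1]{FC} says that the analogous quotient is trivial for any rigidified line bundle on an abelian scheme. The trivialization compatible with the rigidification is unique, so it descends from an \'etale cover of $\M$. Hence $\pi_0\K$ is trivial, and Proposition \ref{prop:rigid} applies.
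\end{proof}

\subsection{From the cube to bilinear forms}
For $\lambda\in\Lambda^\vee$, write $\lambda^2$ for the form $(v,w)\mapsto\lambda(v)\lambda(w)$. These forms generate $\Bil(\Lambda)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $\Pic^{\mathrm{top}}(\Lambda)$ additively, and put
\[\ell(\lambda)=[\lambda^*\LL],\qquad\beta(\lambda,\mu)=\ell(\lambda+\mu)-\ell(\lambda)-\ell(\mu).\]
We have $\ell(0)=0$ by \eqref{eq:bott}. We have $\ell(-\lambda)=\ell(\lambda)$ because the automorphism $[-1]$ of $\E$ preserves $e$, and hence \eqref{eq:ideal}. Pulling back Corollary \ref{cor:cube} shows that $\beta$ is biadditive. In particular $\beta(\lambda,\lambda)=-\beta(\lambda,-\lambda)=2\ell(\lambda)$. For a basis $\lambda_1,\dots,\lambda_d$ of $\Lambda^\vee$, induction now gives
\[\ell\Big(\sum_i n_i\lambda_i\Big)=\sum_i n_i^2\,\ell(\lambda_i)+\sum_{i<j}n_in_j\,\beta(\lambda_i,\lambda_j).\]
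If $b$ has matrix $(b_{ij})$ in the dual basis, define
\[[\LL_b]=\sum_i b_{ii}\,\ell(\lambda_i)+\sum_{i<j}b_{ij}\,\beta(\lambda_i,\lambda_j).\]
This is additive in $b$, and sends $\lambda^2$ to $\ell(\lambda)$ for every $\lambda$. Since the $\lambda^2$ generate $\Bil(\Lambda)$, it is independent of the basis and natural in $\Lambda$. Any natural homomorphism with $(1)\mapsto\LL$ sends $\lambda^2=\lambda^*(1)$ to $\ell(\lambda)$, which proves uniqueness.
\end{proof}

\section{Functoriality of Looijenga line bundles}\label{sec:functoriality}

In this section we prove Theorem \ref{thmB}. Coherence conditions in at most three variables hold automatically. There is one condition in four variables, and it is again settled by symmetry.

Put $V=\Lambda^\vee$. Let $\mathcal P(V)$ be the Picard groupoid of derived line bundles on $\E\otimes\Lambda$ equipped with a trivialization along the zero section, with trivializations and equivalences both taken up to homotopy. The automorphism group of any object is the group $U(V)$ of units in $\pi_0\Gamma(\E\otimes\Lambda,\OO)$ that restrict to $1$ on the zero section.

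\begin{lemma}\label{lem:units}
The group $U(V)$ is trivial if $\rk V\le3$. The group $U(\Z^4)$ is torsion-free, and even permutations of the coordinates act trivially on it.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:low}. By \eqref{eq:functions} and (T1), the ring $\pi_0\Gamma(\E^4,\OO)$ is $\Z[j]\oplus N$ with $N=\pi_{-4}\TMF\cdot\zeta_1\zeta_2\zeta_3\zeta_4$, and it is torsion-free. Since $2\zeta_1^2=0$, we have $N^2=0$. Hence $N$ restricts to zero in the domain $\Z[j]$, and $U(\Z^4)=1+N\cong N$. Even permutations fix $\zeta_1\zeta_2\zeta_3\zeta_4$.
\end{proof}

Let $R(V)$ be the kernel of the surjection $\Z[V]\to\Bil(\Lambda)$, $[\lambda]\mapsto\lambda^2$. In the group ring $\Z[V]$ put
\[\langle\lambda\rangle=[\lambda]-[0],\qquad c(\lambda,\mu,\nu)=\langle\lambda\rangle\langle\mu\rangle\langle\nu\rangle,\qquad o(\lambda)=[\lambda]-[-\lambda].\]

\begin{lemma}\label{lem:presentation}
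The abelian group $R(V)$ is generated by $[0]$, the $c(\lambda,\mu,\nu)$ and the $o(\lambda)$, with the following defining relations:
\begin{enumerate}
\item $c$ is symmetric, and vanishes if an argument is $0$;
\item $c(\lambda,\mu,\xi)+c(\lambda+\mu,\nu,\xi)=c(\mu,\nu,\xi)+c(\mu+\nu,\lambda,\xi)$;
\item $o(\lambda+\mu)-o(\lambda)-o(\mu)=-c(\lambda,\mu,-\lambda-\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These elements lie in $R(V)$, and the relations hold in $\Z[V]$. Let $Q$ be the quotient of $\Z[V]$ by the subgroup they generate. The computation proving Theorem \ref{thmA} is valid for $\ell(\lambda)=[\lambda]\in Q$, and it gives an inverse to $Q\to\Bil(\Lambda)$. So the elements generate $R(V)$.

The augmentation ideal $I$ has the $\Z$-basis $\langle\lambda\rangle$, $\lambda\ne0$. Relations (1) and (2) therefore present $\Sym^3_{\Z[V]}I$, with (2) expressing that $\langle\mu\rangle$ may be moved between tensor factors. An ideal generated by a regular sequence has $\Sym^3I\cong I^3$ \cite{Hun}, and $I$ is such an ideal. Thus (1) and (2) are all the relations among the $c$'s.

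Using (3), any other relation takes the form $m[0]+o(\lambda)+\gamma=0$, with $\gamma$ a combination of $c$'s. The augmentation gives $m=0$, and reduction to $I/I^2=V$ gives $2\lambda=0$. So $\lambda=0$. Since (1) and (3) imply $o(0)=0$, we are left with a relation among the $c$'s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Regard $\LL$ as an object of $\mathcal P(\Z)$ by \eqref{eq:bott}. As $U(\Z)$ is trivial, the symmetry of $\LL\otimes\LL$ is the identity. The objects $\lambda^*\LL$ thus generate a strictly commutative Picard groupoid. Consequently $[\lambda]\mapsto\lambda^*\LL$ extends, uniquely up to unique isomorphism, to a symmetric monoidal functor $\Z[V]\to\mathcal P(V)$, $w\mapsto\LL^w$ \cite[Section 1.4]{Del}. By uniqueness it is natural in $V$.

Let $\widetilde R(V)$ be the abelian group of pairs consisting of $w\in R(V)$ and an isomorphism $\LL^w\cong\OO$ in $\mathcal P(V)$. By Theorem \ref{thmA}, every $w$ occurs; a trivialization can be made compatible with the zero section by changing its sign. So there is a natural exact sequence
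\[0\to U(V)\to\widetilde R(V)\to R(V)\to0.\]
We claim that it has a unique natural splitting.

Each generator in Lemma \ref{lem:presentation} is the image of a universal one in rank at most three, where $\widetilde R=R$. This determines natural lifts of the generators, and proves uniqueness. The lifts satisfy (1) and (3), which also come from rank at most three. It remains to check (2) for the standard basis $\lambda,\mu,\nu,\xi$ of $\Z^4$. Write $\tilde c$ for the lift of $c$, and let $\sigma$ permute $\lambda,\mu,\nu$ cyclically. The difference of the two sides of (2) is
\[u=h-\sigma h\in U(\Z^4),\qquad h=\tilde c(\lambda,\mu,\xi)+\tilde c(\lambda+\mu,\nu,\xi).\]
By Lemma \ref{lem:units}, $3u=u+\sigma u+\sigma^2u=0$, and hence $u=0$. This proves the claim.

If $w,w'\in\Z[V]$ lift the same form $b$, the splitting gives an isomorphism $\LL^{w'}\cong\LL^w\otimes\LL^{w'-w}\cong\LL^w$. Since the splitting is additive and natural, these isomorphisms are transitive and compatible with tensor products and pullbacks. Identifying the $\LL^w$ along them defines the required functor $b\mapsto\LL_b$.

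Finally, any lift as in the theorem factors through $\mathcal P(V)$, by naturality for $0\to\Lambda$. Its value on $(1)$ is uniquely isomorphic to $\LL$ in $\mathcal P(\Z)$. It is therefore obtained as above from a natural splitting, and there is only one.
\end{proof}

\begin{remark}
It matters that equivalences are taken up to homotopy. Hui and Luecke \cite[Theorem C]{HL} show that for odd $b$, the bundle $\LL_b$ is not a strict element of the full Picard spectrum.
\end{remark}

\section{Transfers and duality}\label{sec:duality}

We now turn to the modules $L^b$ and $L_b$. We first prove Theorem \ref{thmC} from Lemma \ref{lem:split}, and then obtain Construction B of \cite{GKMP}.

\subsection{Duality}
Since $f_*$ preserves colimits, it has a right adjoint $f^!$. The projection formula gives
\begin{equation}\label{eq:adjoint}
(f_*\F)^\vee\simeq f_*\sHom(\F,f^!\OO).
\end{equation}

\begin{lemma}\label{lem:dualizing}
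The adjoint $\varphi\colon\OO\to q^!\OO[1]$ of $t\colon q_*\OO\to\OO[1]$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\F$ be $\OO(e)$ or $e_*\OO$, with its canonical section $s\colon\OO\to\F$. In both cases $q_*\F$ is free on $s$. So \eqref{eq:adjoint} identifies $q_*\sHom(\F,\varphi)$ with the composite
\[q_*(\F^\vee)\xrightarrow{s^\vee}q_*\OO\xrightarrow{t}\OO[1].\]
For $\F=\OO(e)$, this is an equivalence by Lemma \ref{lem:split}. For $\F=e_*\OO$, dualizing \eqref{eq:ideal} shows that $\F^\vee$ is the fiber of $\OO\to\OO(e)$. The first map is then the inclusion of the summand $\OO[1]$, so the composite is again an equivalence.

Let $\CC$ be the cofiber of $\varphi$. We have $\sHom(e_*\OO,\CC)\simeq e_*e^*\CC[1]$, so the two cases give $q_*\CC(-e)=0$ and $e^*\CC=0$. By the second, $\CC(-e)\to\CC$ is an equivalence. Hence $q_*\CC=0$, and each $\pi_i\CC$ is the direct image of its restriction to the complement of $e$. That complement is affine over $S$. So $\pi_i\CC$ has no higher direct images, $q_*\pi_i\CC=\pi_iq_*\CC=0$, and therefore $\pi_i\CC=0$.
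\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $p_F\colon\E\otimes F\to\M$ be the projection. A basis of $F$ factors it into $\rk F$ maps of the form $q$, so $p_F^!\OO\simeq\OO[-\rk F]$. From $p_F=p_Gf$ we get $f^!\OO\simeq\OO[\rk G-\rk F]$, and \eqref{eq:adjoint} gives the first claim. Taking $G=0$ and $\F=\LL_{-b}$, and applying (T4), gives $L_b\simeq L^b[-d]$.

The only choice made is the basis, which gives the trace $t^{\otimes d}\colon(p_F)_*\OO\to\OO[d]$. For $d\le2$, a change of basis multiplies the trace by a unit of $\pi_0\Gamma(\E^d,\OO)=\Z[j]$, that is, by a sign. This sign is the determinant, as one sees on the classical sheaf $R^d(p_F)_*\pi_0\OO$. The group $\mathrm{GL}_d(\Z)$ is generated by matrices involving at most two coordinates, so the same holds for all $d$. Hence the trace depends only on the orientation of $F$, and reversing it changes the sign.
\end{proof}

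\subsection{Transfers and unimodular forms}
For a lattice homomorphism $f$, pulling back sections gives a \emph{restriction} $L^b\to L^{f^*b}$. The dual of the restriction for $-b$ is the \emph{transfer} $L_{f^*b}\to L_b$. By Theorem \ref{thmB}, these make $L^b$ a contravariant and $L_b$ a covariant functor to the homotopy category of $\TMF$-modules.

The bundle $\LL_{b\oplus b'}$ is the external product of $\LL_b$ and $\LL_{b'}$. Base change, the projection formula and (T4) therefore give $L^{b\oplus b'}\simeq L^b\otimes_{\TMF}L^{b'}$, compatibly with restrictions. By Theorem \ref{thmC} the same formula holds for $L_{b\oplus b'}$. Lemma \ref{lem:split} gives $L^{(1)}\simeq\TMF[-2]$ and $L^{(-1)}\simeq\TMF[3]$, and hence
\begin{equation}\label{eq:stabilize}
L_{b\oplus(1)}\simeq L_b[-3],\qquad L_{b\oplus(-1)}\simeq L_b[2].
\end{equation}

\begin{construction}\label{con:unimodular}
Let $b$ be unimodular, with $b^+$ positive and $b^-$ negative eigenvalues. The form $b\oplus(1)\oplus(-1)$ is odd and indefinite, so it is diagonalizable over $\Z$ \cite[Chapter V]{Ser}. Cancelling the invertible modules of the two added summands, as in \cite{LS}, we find
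\[L^b\simeq\TMF[3b^--2b^+],\qquad L_b\simeq\TMF[2b^--3b^+].\]
Restriction to the zero lattice thus defines a class $\mathfrak d_b\in\pi_{3b^--2b^+}\TMF$. By (T1) it is well defined up to sign, and $\mathfrak d_{b\oplus b'}=\pm\mathfrak d_b\mathfrak d_{b'}$.
\end{construction}

\section{Invariants of 3- and 4-manifolds}\label{sec:manifolds}

For completeness, we recall how Construction A of \cite{GKMP} follows; this step is the same as theirs. All manifolds are oriented. Put $\delta(b)=3b^+-2b^-$.

\begin{construction}
Let $Y$ be a closed connected $3$-manifold, bounding a simply connected $4$-manifold $X$ with intersection form $b$. Define $\ZZ(Y)=L_b[\delta(b)]$. For disconnected $Y$, take the tensor product over the components.
\end{construction}

The form $b$ is the sum of a zero form of rank $b_1(Y)$ and a nondegenerate form presenting the linking form of $Y$. Two nondegenerate forms with isomorphic linking forms become isomorphic after adding unimodular forms \cite[Theorem 1.3.1]{Nik}. By the diagonalization used in Construction \ref{con:unimodular}, these may be taken to be sums of $(1)$ and $(-1)$. So \eqref{eq:stabilize} shows that $\ZZ(Y)$ is independent of $X$ up to equivalence. Boundary connected sum of the bounding manifolds gives $\ZZ(Y\#Y')\simeq\ZZ(Y)\otimes_{\TMF}\ZZ(Y')$.

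\begin{construction}
Let $W$ be a cobordism from $Y_0$ to $Y_1$ built from $2$-handles. Choose $X_0$ bounding $Y_0$ as above, put $X_1=X_0\cup W$, and let $b_0,b_1$ be the two intersection forms. The transfer along $H_2(X_0)\to H_2(X_1)$ defines
\[\ZZ(W)\colon\ZZ(Y_0)[\delta(b_1)-\delta(b_0)]\to\ZZ(Y_1).\]
\end{construction}

For a fixed choice of $X_0$, these maps respect composition of cobordisms, by Theorem \ref{thmB}. Finally, let $X$ be closed and simply connected, with intersection form $b$. The transfer along $0\to H_2(X)$ is the class $\ZZ(X)=\pm\mathfrak d_{-b}\in\pi_{\delta(b)}\TMF$. It is multiplicative under connected sum, up to sign. If $X$ has no $1$- or $3$-handles, it is the composite of the maps of the individual $2$-handles.

\end{document}
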